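\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cc}{\subset\!\!\!\subset}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Eigenvalue decay via Hadamard's inequality]
{Eigenvalue decay on harmonic function spaces via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bandtlow and Chu proved that the eigenvalues of a bounded operator on
the space of harmonic functions on an open subset of $\R^d$ $(d>1)$
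satisfy $|\lambda_n|\leq C\exp(-cn^{1/(d-1)})$, with explicit
constants. We give a short proof which uses only the homogeneous
expansion of a harmonic function and finite-dimensional linear algebra.
It yields the same constant $c$ and a constant $C$ which is smaller by
a factor $\sqrt N$, where $N$ is the number of balls in the cover
defining the constants.
\end{abstract}

\maketitle

\section{Introduction}

The study of eigenvalue decay on nuclear spaces goes back to
Grothendieck \cite[Chap.~II, \S2, No.~4]{Gro}. He proved that the
eigenvalues of a bounded operator on a quasi-complete nuclear space
tend to zero faster than any power of $1/n$, and observed that more is
true for spaces of holomorphic functions. On open subsets of $\C^d$ the
rate is $O(\exp(-cn^{1/d}))$; a proof is given in
\cite[Appendix~A]{BJ}. Bandtlow and Chu \cite[Theorem~5.3]{BC} treated
the space $h(\Omega)$ of harmonic functions on an open set
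$\Omega\subset\R^d$ $(d>1)$. For every bounded operator $L$ on this
space they obtained
\begin{equation}\label{eq:decay}
|\lambda_n(L)|\leq C\exp(-cn^{1/(d-1)})\qquad(n\in\N),
\end{equation}
with $C$ and $c$ expressed in terms of a norm of $L$ and a cover by $N$
balls. Their proof computes the singular values of the embedding
between harmonic Bergman spaces on concentric balls, and writes a
general restriction map as a sum of operators factoring through these
embeddings. It then appeals to results from \cite{Ban} on products,
sums and eigenvalues of operators in exponential classes. Finally,
Pietsch's principle of related operators \cite{Pie63} carries the
estimate from Hilbert space back to $h(\Omega)$.

In this paper we prove their theorem without any of this operator
theory, and with the factor $N$ in their constant $C$ replaced by
$\sqrt N$ (see Theorem~\ref{main}). The argument has two steps. A
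harmonic function vanishing to high order at the centre of a ball is
small on smaller concentric balls (Lemma~\ref{ball}), so fewer than $m$
linear conditions make a function small on the whole cover
(Proposition~\ref{cover}). An $n$-dimensional invariant subspace of $L$
then has an orthonormal basis $e_1,\dots,e_n$ in which $Le_m$ satisfies
the $m$-th set of conditions, and Hadamard's inequality bounds the
product of the eigenvalues. An example at the end shows that the
resulting estimate is nearly attained.

The ingredients have a history. The covers are those of \cite{BJ,BC},
and the expansion and the dimension count behind Lemma~\ref{ball} are
also used in \cite[Section~3]{BC}. Imposing vanishing at the centres of
a cover and applying a Schwarz lemma is a classical device in complex
analysis (see Siegel \cite{Sie}). The determinant step is a form of
Weyl's inequality \cite{Wey}, and choosing orthonormal vectors one at a
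time under linear constraints is familiar from the theory of
$s$-numbers \cite{Pie87}. Hauck, Ma and Peterseim \cite{HMP}, following
a determinant argument of Li and Wang \cite{LW}, recently combined
linear conditions with Hadamard's inequality to bound Kolmogorov widths
for elliptic equations with rough coefficients. They obtain the
exponent $1/(d-1)$ for restriction maps between cubes, with different
constants. The simplification here comes from applying these ideas
directly to $L$ on a finite-dimensional invariant subspace. No result
of the works just mentioned is needed in the proofs.

\begin{notation}
Throughout, $d\geq2$ and $q=d-1$. Open sets are non-empty but need not
be connected, balls are open, and functions are complex-valued. For a
ball $B$, we write $B(\gamma)$ for the concentric ball with $\gamma$
times the radius. The notation $U\cc\Omega$ means that $U$ is open and
has compact closure contained in $\Omega$. The Fr\'echet topology of
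$h(\Omega)$ is given by the seminorms
\[ p_U(f)=\Bigl(\int_U|f(x)|^2\,dx\Bigr)^{1/2}\qquad(U\cc\Omega). \]

The algebraic multiplicity of an eigenvalue $\lambda$ of $L$ is
$\dim\bigcup_k\ker(L-\lambda)^k$. The sequence
$\lambda_1(L),\lambda_2(L),\dots$ lists the non-zero eigenvalues with
these multiplicities in order of non-increasing modulus, followed by
zeros if the list is finite. The proof of Theorem~\ref{main} will show
that such a listing exists when $L$ is bounded.
\end{notation}

\section{Harmonic functions on balls}

We need two textbook facts. First, a function $f$ which is harmonic on
a ball centred at $0$ has an expansion $f=\sum_{k\geq0}f_k$, converging
uniformly on compact subsets of the ball, where $f_k$ is the part of
degree $k$ of the Taylor series of $f$ at $0$ and is a homogeneous
harmonic polynomial \cite[Corollary~5.34]{ABR}. Second, homogeneous
harmonic polynomials of different degrees are orthogonal with respect
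to surface measure $\sigma$ on the unit sphere $S$
\cite[Proposition~5.9]{ABR}. If $f$ is harmonic near the closed ball
$\{|x|\leq\rho\}$, integration in polar coordinates therefore gives
\begin{equation}\label{eq:parseval}
\int_{|x|<\rho}|f(x)|^2\,dx
=\sum_{k=0}^\infty\frac{\rho^{2k+d}}{2k+d}\int_S|f_k|^2\,d\sigma .
\end{equation}

\begin{lem}\label{ball}
Let $B$ be a ball and $\gamma>1$, with $B(\gamma)\cc\Omega$. For each
$s>0$ there is a subspace $W$ of $h(\Omega)$ with $\codim W<2s^q/q!$
such that
\[ p_B(f)^2\leq\gamma^{-2s-1}\,p_{B(\gamma)}(f)^2\qquad(f\in W). \]
\end{lem}

\begin{proof}
Take the centre of $B$ as the origin, and let $W$ consist of those $f$
for which $f_k=0$ whenever $k+q/2<s$. For $f\in W$, only powers
$\rho^{2k+d}$ with $2k+d\geq2s+1$ occur in (\ref{eq:parseval}). The
inequality follows by comparing the series for $B$ and $B(\gamma)$ term
by term.

If $s\leq q/2$, then $\codim W=0$. Otherwise, let $k\geq0$ be the
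largest integer with $k+q/2<s$, so that $W$ is defined by the
conditions $\partial^\alpha f(0)=0$ for $|\alpha|\leq k$. Since
$\partial_d^2f=-\sum_{i<d}\partial_i^2f$, the conditions with
$\alpha_d\in\{0,1\}$ imply all the others. Their number is
\[
\binom{k+q}{q}+\binom{k+q-1}{q}
=\frac{2}{q!}\Bigl(k+\frac q2\Bigr)\prod_{l=1}^{q-1}(k+l)
\leq\frac{2}{q!}\Bigl(k+\frac q2\Bigr)^q<\frac{2s^q}{q!},
\]
by the arithmetic-geometric mean inequality (for $q=1$ the product is
empty).
\end{proof}

\section{Relative covers and subspaces of finite codimension}

To pass from balls to arbitrary open sets, we use the terminology of
\cite[Definition~4.4]{BC}.

\begin{defn}
Let $\Omega'\cc\Omega''$. Balls $B_1,\dots,B_N$, together with numbers
$\gamma_1,\dots,\gamma_N>1$, form a \emph{relative cover} of
$(\Omega'',\Omega')$ of \emph{size} $N$ if
\[ \Omega'\subset\bigcup_{j=1}^NB_j\qquad\text{and}\qquad
\bigcup_{j=1}^NB_j(\gamma_j)\subset\Omega''. \]
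Its \emph{efficiency} is $\Gamma=(\log\gamma_1,\dots,\log\gamma_N)$,
and we put
\[ \|\Gamma\|=\min_j\log\gamma_j,\qquad
\|\Gamma\|_q=\Bigl(\sum_{j=1}^N(\log\gamma_j)^{-q}\Bigr)^{-1/q}. \]
\end{defn}

Such covers exist by compactness of the closure of $\Omega'$.

\begin{prop}\label{cover}
Let $\Omega'\cc\Omega''\cc\Omega$, and let $(\Omega'',\Omega')$ have a
relative cover of size $N$ and efficiency $\Gamma$. Put
\[ a=(q!/2)^{1/q}\,\|\Gamma\|_q,\qquad M=\sqrt N\exp(-\|\Gamma\|/2). \]
For each $m\in\N$ there is a subspace $V_m$ of $h(\Omega)$ with
$\codim V_m<m$ such that
\[ p_{\Omega'}(f)\leq M\exp(-am^{1/q})\,p_{\Omega''}(f)
\qquad(f\in V_m). \]
\end{prop}

\begin{proof}
Put $t=am^{1/q}$. Let $W_j$ be the subspace given by Lemma~\ref{ball}
for $B_j$, $\gamma_j$ and $s=t/\log\gamma_j$, and let
$V_m=\bigcap_jW_j$. Then
\[ \codim V_m<\frac{2t^q}{q!}\sum_{j=1}^N(\log\gamma_j)^{-q}=m, \]
and for $f\in V_m$ we have
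\[
p_{\Omega'}(f)^2\leq\sum_{j=1}^Np_{B_j}(f)^2
\leq e^{-2t}\sum_{j=1}^N\gamma_j^{-1}p_{B_j(\gamma_j)}(f)^2
\leq M^2e^{-2t}p_{\Omega''}(f)^2. \qedhere
\]
\end{proof}

\section{Eigenvalues of bounded operators}

A linear operator on $h(\Omega)$ is \emph{bounded} if the image of some
neighbourhood of $0$ is a bounded set. The explicit estimate is stated
in terms of the following quantitative notion from
\cite[Definition~5.1]{BC}.

\begin{defn}
Let $\Omega'\cc\Omega$. A linear operator $L$ on $h(\Omega)$ is
\emph{$\Omega'$-bounded} if to each $U\cc\Omega$ there corresponds a
constant $C_U$ with $p_U(Lf)\leq C_U\,p_{\Omega'}(f)$ for all
$f\in h(\Omega)$.
\end{defn}

We shall use Hadamard's inequality \cite[Section~7.8]{HJ} in the
following form: if $T$ is a linear operator on a complex inner product
space with orthonormal basis $e_1,\dots,e_n$, then
$|\det T|\leq\prod_{m=1}^n\|Te_m\|$.

The next result is \cite[Theorem~5.3]{BC}, with $\sqrt N$ in place of
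$N$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ $(d>1)$ be open, let
$\Omega'\cc\Omega''\cc\Omega$, and let $(\Omega'',\Omega')$ have a
relative cover of size $N$ and efficiency $\Gamma$. If
$L:h(\Omega)\to h(\Omega)$ is $\Omega'$-bounded, then
\[ |\lambda_n(L)|\leq K\sqrt N\exp(-\|\Gamma\|/2)\,
\exp(-cn^{1/(d-1)})\qquad(n\in\N), \]
where
\[ c=\frac{d-1}{d}\left(\frac{(d-1)!}{2}\right)^{1/(d-1)}
\|\Gamma\|_{d-1} \]
and $K=\sup\{\,p_{\Omega''}(Lf): f\in h(\Omega),\
p_{\Omega'}(f)\leq1\,\}$.
\end{theorem}

\begin{proof}
Let $a$, $M$ and $V_m$ be as in Proposition~\ref{cover}, and note that
$c=aq/(q+1)$. Let $\mu_1,\dots,\mu_n$ be non-zero eigenvalues of $L$,
none repeated more often than its algebraic multiplicity.

There is an $n$-dimensional $L$-invariant subspace $E$ on which $L$ has
exactly these eigenvalues. Indeed, if $\mu$ occurs $r$ times in the
list, then $r$ independent generalised eigenvectors for $\mu$ generate
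a finite-dimensional invariant subspace on which $L-\mu$ is nilpotent.
Put $L$ in upper triangular form there, keep the span of the first $r$
basis vectors, and take the direct sum over the distinct values $\mu$.

If $f\in E$ and $p_{\Omega'}(f)=0$, then $Lf=0$ by
$\Omega'$-boundedness, and so $f=0$ because $L|_E$ is invertible. Thus
the inner product of $L^2(\Omega')$ makes $E$ an inner product space
with norm $p_{\Omega'}$.

Now choose unit vectors $e_n,e_{n-1},\dots,e_1\in E$, in this order,
such that
\[ e_m\perp e_{m+1},\dots,e_n\qquad\text{and}\qquad Le_m\in V_m. \]
This is possible because each step imposes at most $(n-m)+(m-1)=n-1$
homogeneous linear conditions on a vector of $E$. The $e_m$ form an
orthonormal basis of $E$, and $p_{\Omega''}(Le_m)\leq K$. By Hadamard's
inequality and Proposition~\ref{cover},
\[
|\mu_1\cdots\mu_n|=|\det(L|_E)|\leq\prod_{m=1}^np_{\Omega'}(Le_m)
\leq(KM)^n\exp\Bigl(-a\sum_{m=1}^nm^{1/q}\Bigr).
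\]
Since $\sum_{m=1}^nm^{1/q}\geq\int_0^nx^{1/q}\,dx
=\frac{q}{q+1}n^{1+1/q}$, we conclude that
\begin{equation}\label{eq:min}
\min_{1\leq m\leq n}|\mu_m|\leq KM\exp(-cn^{1/q}).
\end{equation}

The right-hand side tends to $0$ as $n\to\infty$. Hence, for each
$\delta>0$, only finitely many eigenvalues, counted with multiplicity,
have modulus at least $\delta$, and the sequence $\lambda_n(L)$ is well
defined. If $\lambda_n(L)=0$ there is nothing to prove. Otherwise the
assertion is (\ref{eq:min}) with $\mu_m=\lambda_m(L)$.
\end{proof}

\begin{coro}
Every bounded operator $L$ on $h(\Omega)$ satisfies
{\rm(\ref{eq:decay})} for some $C,c>0$.
\end{coro}

\begin{proof}
Every neighbourhood of $0$ contains a set
$\{p_{\Omega'}\leq\varepsilon\}$ with $\Omega'\cc\Omega$ and
$\varepsilon>0$, so $L$ maps some such set to a set on which each $p_U$
is bounded. By homogeneity, $L$ is $\Omega'$-bounded. Choose $\Omega''$
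with $\Omega'\cc\Omega''\cc\Omega$ and any relative cover, and apply
Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $\Omega=\R^2=\C$, let $\Omega'=D$ be the unit disc, and let
$\Omega''=D(\gamma)$ with $\gamma>1$. For the cover consisting of $D$
alone, Theorem~\ref{main} reads
\[ |\lambda_n(L)|\leq K\gamma^{-1/2-n/4}. \]
Let $u_1,u_2,\dots$ be the functions $1,z,\bar z,z^2,\bar z^2,\dots$,
normalised in $L^2(D)$. They are orthogonal on both discs, and
$w_m:=p_{\Omega''}(u_m)=\gamma^{1+\lfloor m/2\rfloor}$. Fix $n$ and an
$n$-cycle $\pi$ on $\{1,\dots,n\}$, and define
\[ Lf=\sum_{m=1}^nw_m^{-1}\,(f,u_{\pi(m)})_{L^2(D)}\,u_m. \]
This operator is $\Omega'$-bounded, and $K=1$ by Bessel's inequality.
On its range, the span of $u_1,\dots,u_n$, it is a weighted cyclic
shift with characteristic polynomial $\zeta^n-(w_1\cdots w_n)^{-1}$.
Since $\sum_{m=1}^n\lfloor m/2\rfloor=\lfloor n^2/4\rfloor$, we obtain
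\[ |\lambda_n(L)|=(w_1\cdots w_n)^{-1/n}\geq\gamma^{-1-n/4}. \]
Thus, for each $n$, some operator attains the bound to within a factor
$\gamma^{1/2}$. In particular, for these discs the constant $c$ cannot
be increased in any estimate whose prefactor depends only on $K$ and
$\gamma$.
\end{ex}

\end{document}
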